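# Partially locally rotationally symmetric perfect fluids with half of the Weyl curvature unrestricted

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study perfect fluids whose shear, vorticity and acceleration are rotationally symmetric about a common axis. Mustapha, Ellis, van Elst and Marklund classified the expanding ones in which both the electric and the magnetic Weyl curvature share this symmetry. We restrict only one of the two fields and assume no equation of state. If the electric field is symmetric and the fluid is not rotating dust, the spacetime is locally rotationally symmetric, Szekeres–Szafron, conformally flat, or in one family of Bianchi type VI₀. If the magnetic field is symmetric, then so is the electric field, unless shear and vorticity both vanish. For rotating dust no electric condition is needed, and half of the magnetic conditions force rigid motion. In particular, we determine all irrotational geodesic perfect fluids with degenerate shear and div **H** = 0.

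## 1 Introduction

When the shear tensor **σ** of a perfect fluid has three distinct eigenvalues, its eigenvectors fix a tetrad. When two eigenvalues coincide only an axis is left, and it is not known which solutions of the Einstein field equations (EFE) have this property. The familiar examples are the locally rotationally symmetric (LRS) spacetimes [2, 3].

Mustapha, Ellis, van Elst and Marklund [1] called a fluid *partially locally rotationally symmetric* (PLRS) if its kinematical variables and both parts **E**, **H** of its Weyl curvature are rotationally symmetric about one axis. Using a barotropic equation of state in part of the argument, they found that expanding PLRS fluids are LRS or Szekeres dust. They suggested two extensions: removing the equation of state, and leaving **H** unrestricted.

The curvature criterion for LRS given in [1] has since been made optimal by MacCallum [5], building on Goode and Wainwright [4]. The other related classifications keep strong restrictions on the curvature.

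- Barnes and Rowlingson [6] treat irrotational fluids with **H** = 0.
- Van den Bergh and Wylleman [7] treat rotating aligned fluids of Petrov type D with div **H** = 0.
- Wylleman and Van den Bergh [8] treat irrotational geodesic fluids with degenerate shear and spatially uniform density.
- Karimian, Van den Bergh and De Groote [9] treat irrotational geodesic fluids with degenerate shear and div **E** = div **H** = 0, by computer algebra. This is the closest earlier result.

Here we carry out the first extension suggested in [1] completely, and the second for all fluids except rotating dust, where our result is partial. We also treat the complementary problem in which **E** is unrestricted. As a corollary, the hypothesis div **E** = 0 is removed from [9].

### 1.1 Assumptions

Spacetime is smooth and four-dimensional, and satisfies

$$R_{ab}-\tfrac12Rg_{ab}=S\,u_au_b+p\,g_{ab},\qquad S:=\mu+p\neq0 .$$

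A cosmological constant is absorbed into $\mu$ and $p$, so *dust* means constant pressure. We assume neither an equation of state nor a sign for the expansion $\Theta$.

All results are local and hold near each point of an open dense set. We may therefore suppose that each of the finitely many functions on which we split cases vanishes either identically or nowhere.

### 1.2 The problem: symmetry assumptions

We ask which fluids have rotationally symmetric kinematical variables and *one* rotationally symmetric Weyl field. Besides the LRS spacetimes, three known families occur.

The *Szekeres–Szafron* spacetimes [10, 11] are the comoving perfect fluid solutions of the form

$$ds^2=-dt^2+B^2dz^2+C^2(dx^2+dy^2),\tag{1}$$

where $B$ and $C$ may depend on all coordinates and $C_{,t}/C$ is independent of $x,y$.

The *conformally flat* perfect fluids are shear-free and irrotational. The expanding ones are the Stephani universes [12, ch. 37].

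The *Bianchi VI₀ models with degenerate shear* [13, 8] are

$$ds^2=-dt^2+B(t)^2dz^2+C(t)^2\big(e^{2z}dx^2+e^{-2z}dy^2\big),\qquad \frac{d}{dt}\Big(BC^2\frac{d}{dt}\ln\frac BC\Big)=\frac{2C^2}{B}.\tag{2}$$

They have symmetric **E** but non-symmetric **H**, so they are not PLRS.

## 2 Kinematically rotationally symmetric perfect fluids

**Definition 2.1.** A perfect fluid is *kinematically rotationally symmetric* (KRS) if there is a smooth unit field $e\perp u$ such that the shear, vorticity and acceleration are invariant under all rotations about $e$. We call **E** or **H** *symmetric* if it is invariant under the same rotations.

*Remarks.* (i) A PLRS fluid is a KRS fluid with both **E** and **H** symmetric.

(ii) Symmetry of either field amounts to four real conditions. Two say that $e$ is an eigenvector, and two say that the field is isotropic in the plane orthogonal to $u$ and $e$.

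**Theorem 2.2.** *The following hold locally, on an open dense set, for every KRS perfect fluid.*

*(a) If **E** is symmetric and the fluid is not rotating dust, the spacetime is LRS, Szekeres–Szafron, conformally flat, or given by (2).*

*(b) If **H** is symmetric and the shear and vorticity do not both vanish, then **E** is symmetric and the spacetime is LRS or Szekeres–Szafron.*

*(c) In rotating dust, **E** is automatically symmetric. If $e$ is an eigenvector of **H**, or if **H** is isotropic in the plane orthogonal to $u$ and $e$, then the expansion and the shear vanish.*

The fluids excluded from (b) have **H** = 0 and were classified by Barnes [14]. For irrotational dust, (b) is announced in a footnote of [1].

Complete $u,e$ to an orthonormal tetrad and put $m=e_2+ie_3$. The KRS condition reads

$$\nabla_uu=Ae,\qquad\nabla_eu=ae,\qquad\nabla_mu=\rho m,\qquad\rho=b+i\omega,\tag{3}$$

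with $A,a,b,\omega$ real. Thus $\Theta=a+2b$, and $s:=a-b$ measures the shear. We write $\psi:=a-\rho=s-i\omega$. The axis is described by

$$\alpha=m\cdot\nabla_ue,\qquad q=m\cdot\nabla_ee,\qquad\nabla_me=\chi m+\zeta\bar m,\qquad\chi=\phi+i\xi.\tag{4}$$

The operators $D,X,\delta$ are the rotation-covariant derivatives along $u,e,m$. The appendix gives the field equations and defines the real curvature variables $k,\mathcal E,\mathcal H$ and the complex ones $\varepsilon,h$. It shows that

$$\mathbf E\text{ symmetric}\iff\varepsilon=A\zeta=0,\qquad\mathbf H\text{ symmetric}\iff h=\psi\zeta=0.\tag{5}$$

Applying the last two commutators (A1) to $p$, and using (A9), (A10) and (A12), gives

$$A\,\delta S=2i\omega\alpha S,\qquad\omega\,Dp=-\xi SA.\tag{6}$$

Let $\mathcal R$ be the ring of complex scalars annihilated by $\delta$. It contains $p$. By (A1) it is closed under $D$ if $\alpha=0$, and under $X$ if $q=\zeta=0$.

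If $\psi=A=0$ the spacetime is Robertson–Walker, hence conformally flat. We exclude this case from now on.

**Lemma 2.3.** *If $\alpha=q=\zeta=h=0$, the spacetime is LRS.*

*Proof.* Here $\varepsilon=0$. By (A12), (A14) and (A17), $\mathcal R$ contains $A,a,\bar\rho,\bar\chi,k,\mathcal H$ and $S$. By (A8) it contains $\Theta$, and hence $b$ and $\omega$.

The equations $\delta\mathcal H=\delta\bar\chi=0$ now give $\bar\psi\,\delta\xi=0$. If $\psi=0$, then $A\ne0$ and $\xi=0$ by (6). In either case $\xi,\phi\in\mathcal R$.

So the coefficients of $\nabla u$, of $\nabla e$ and of the curvature are real elements of $\mathcal R$, as are all their $D$- and $X$-derivatives. Every covariant derivative of the curvature is therefore rotationally symmetric. Invariance up to third order already implies LRS [5, Theorem 3]. ∎

We also use the fact that rotating LRS perfect fluids have zero expansion and shear [2, 3].

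### 2.1 Accelerating perfect fluid

Here $A\neq0$.

#### 2.1.1 Constraint analysis

**A] E symmetric.** Then $\zeta=\varepsilon=0$, and (A16) gives $\alpha h=0$. If $\alpha=0$, then $q=0$ by (A10), and $h=0$ by (A7). Hence $h=0$ in all cases, and **H** is symmetric.

**B] H symmetric, $\psi\ne0$.** Then $\zeta=h=0$, and (A16) gives $\alpha\varepsilon=0$. Suppose that $\varepsilon\neq0$, so that $\alpha=0$ and $q\neq0$. By (6), $S\in\mathcal R$, and then $\Theta=a+\rho+\bar\rho\in\mathcal R$ by (A8). For $\partial:=q^{-1}\delta$, equations (A12), (A7) and (A1) give

$$\partial\bar\rho=0,\qquad\partial a=\psi,\qquad\partial\rho=-\psi,\qquad\partial\psi=2\psi,\qquad[D,\partial]=\psi\,\partial .$$

By (A3) and (6),

$$D(\rho-\bar\rho)=(c-\rho-\bar\rho)(\rho-\bar\rho),\qquad c:=-Dp/S\in\mathcal R.$$

Applying $\partial$ gives $D\psi=\psi(\psi-2\rho+c)$. Applying it again gives $2D\psi-2\psi^2=2D\psi+4\psi^2$, a contradiction. Hence $\varepsilon=0$, and **E** is symmetric.

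**C] Both symmetric.** Now $\zeta=h=\varepsilon=0$.

If $\psi=0$, then $q=\mathcal H=0$ by (A10), and $\mathcal E\alpha=0$ by (A17). Either $\mathcal E=0$ and the Weyl tensor vanishes, or Lemma 2.3 applies.

If $\psi\ne0$, then $\alpha=qA/\bar\psi$. Suppose that $q\neq0$. The real and imaginary parts of the last two equations (A17), combined with (6), give

$$\mathcal Es=\mathcal Hs=0,\qquad\mathcal EA=3\mathcal H\omega,\qquad\mathcal E\omega+3\mathcal HA=\omega S.\tag{7}$$

If $s\ne0$, the spacetime would be conformally flat with shear, which is impossible. So $s=0$ and $\omega\neq0$. Then (A12), (6) and (A17) yield

$$\delta A=-qA,\qquad\delta\omega=-q\omega,\qquad\delta S=2qS,\qquad\delta\mathcal H=3q\mathcal H,\qquad\delta\mathcal E=q\,(S-9\mathcal HA/\omega).$$

Applying $\delta$ to $\mathcal EA=3\mathcal H\omega$ gives $\delta\mathcal E=3q\mathcal E$, that is, $3(\mathcal E\omega+3\mathcal HA)=\omega S$. Together with (7) this forces $S=0$. Hence $q=\alpha=0$, and Lemma 2.3 applies.

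#### 2.1.2 Summary

An accelerating KRS fluid with symmetric **E** is LRS or conformally flat. One with symmetric **H** and $\psi\neq0$ is LRS.

### 2.2 Geodesic flow: common constraints

Now $A=0$ and $\psi\neq0$. Equations (A10) and (A12) give $\varepsilon=\alpha\bar\psi=\alpha\psi$.

If $\omega\neq0$, it follows that $\alpha=0$, so **E** is symmetric. By (6) and (A9) the fluid is then dust.

If $\omega=0$, then **E** is symmetric exactly when $\alpha=0$. Symmetry of **H** also implies $\alpha=0$, since (A16) then gives $\alpha^2s=0$.

So $\alpha=\varepsilon=0$ in all remaining cases of the theorem, and the appendix gives

$$\begin{gathered}D\omega=-2b\omega,\qquad D\phi=-b\phi+\omega\xi,\qquad D\xi=(s-b)\xi,\qquad Dq=-aq+h,\\ Xb=\phi s+\xi\omega,\qquad X\omega=-2\phi\omega.\end{gathered}\tag{8}$$

#### 2.2.1 Constraint analysis

**A] $\zeta=h=0$.** If $q=0$, Lemma 2.3 applies. If $q\neq0$, (A17) gives $\mathcal H=0$, $\delta k=0$ and $\delta S=2\mathcal Eq$. The imaginary part of (A20) becomes $\omega(3k+p+S)=0$. If $\omega\neq0$, this gives $\delta S=0$ and $\mathcal E=-S/2\neq0$, a contradiction.

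Thus $\omega=0$, and $\xi=0$ because $\mathcal H=-\xi s$. By (A1), $u$ and $e$ are hypersurface orthogonal and span an integrable distribution. Both preserve the conformal structure of the orthogonal planes. Isothermal coordinates on the leaf space bring the metric to the form (1), with $\delta b=0$.

**B] $\zeta\neq0$, $q=h=0$.** By (A13), $X\zeta=-2\phi\zeta$. Substituting this and (A11) into (A18) gives $Xa-2X\bar\rho-4i\mathcal H=0$, that is,

$$Xa=2Xb,\qquad\xi s=0.\tag{9}$$

**C] $\zeta=0$, $h\neq0$.** We integrate the equations along the complex direction $m$. The case $\omega=\xi=0$ corresponds to the branch that Szekeres excluded in deriving his dust solutions [10].

By (8), $q\ne0$. Put $\partial=q^{-1}\delta$, $\beta=h/q$, and let $L$ be a local branch of $\ln\beta$. Equations (A12), (A13), (A16) and (8) give

$$\partial\beta=\beta,\qquad\partial L=1,\qquad\partial\bar\rho=\beta,\qquad\rho=a-\partial a-\beta,\qquad[D,\partial]=(\partial a)\,\partial.\tag{10}$$

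The functions $\beta^jL^n$ are linearly independent over $\mathcal R$. Indeed, a high power of $\partial-j$ kills the terms containing $\beta^j$ and is injective on the others, and $\partial$ lowers the degree of a polynomial in $L$.

By (10), $f:=\beta-\bar\rho$ and $\gamma:=a+DL$ lie in $\mathcal R$. Put $c:=a-\gamma=-DL$. On polynomials in $\beta,L$ over $\mathcal R$ we have $DF=\dot F-c\,\partial F$, where the dot applies $D$ to the coefficients only. Now

$$k=D\bar\rho+\bar\rho^2=-c\beta-Df+(\beta-f)^2,\qquad s+3i\omega=2a-\partial a-3\beta+2f .$$

Hence (A19) becomes

$$\partial S-S=-4\beta^2+4(\gamma-f)\beta+6f^2-6Df+2p .$$

Its general solution is

$$S=-4\beta^2+4(\gamma-f)\beta L+4\nu\beta+6Df-6f^2-2p,\qquad\nu\in\mathcal R.\tag{11}$$

Since $\Theta=2c-\partial c+2\gamma-f$, energy conservation (A8) reads

$$(\partial-2)(cS)=(2\gamma-f)S+\dot S-Dp.\tag{12}$$

Writing $\bullet$ for unspecified elements of $\mathcal R$, we obtain

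$$cS=-4(2\gamma-f)\beta^2L+\bullet\,\beta^2+(\bullet\,L+\bullet)\beta+\bullet.\tag{13}$$

If $\omega=0$, then $\rho=\bar\rho$, so $a-\partial a=2\beta-f$ and $a=-2\beta L+\bullet\,\beta-f$. The product $cS$ then contains the term $8\beta^3L$, contradicting (13).

#### 2.2.2 Summary

Geodesic KRS fluids with symmetric **H** are LRS or Szekeres–Szafron, and the rotating ones are LRS. With section 2.1 this proves part (b). Moreover, $\zeta=0$ implies $h=0$ when $\omega=0$.

### 2.3 Rotating dust

Here $\omega\neq0$ and $p$ is constant. The hypothesis of part (c) is $h=0$ or $\zeta=0$. If both vanish, the spacetime is LRS, so that $\Theta=s=0$.

#### 2.3.1 Constraint analysis

**A] $\zeta=0$, $h\neq0$.** We continue from (13). With the above expressions for $k$ and $S$, the Raychaudhuri equation (A4) becomes

$$\dot c-c\,\partial c+(c+\gamma)^2+D\gamma+Df-f^2+2\beta\big[(\gamma-f)L+\nu-2f-c\big]=0.\tag{14}$$

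Here $c$ is the quotient of (13) by (11), and $\dot c$ is given by the quotient rule. After multiplication by $S^3$, equation (14) is an identity between polynomials in $\beta,L$ over $\mathcal R$. The leading coefficient of $S$ in $\beta$ is $-4$, so we may expand formally,

$$c=c_0+c_1\beta^{-1}+c_2\beta^{-2}+\cdots,\qquad c_j\in\mathcal R[L],$$

and compare powers of $\beta$.

At order $\beta$, (14) gives $c_0=(\gamma-f)L+\nu-2f$. By (13), the coefficient of $L$ in $c_0$ is $2\gamma-f$. Hence $\gamma=0$.

At order $\beta^0$, (14) shows that the coefficient of $L^2$ in $c_1$ is $f^2/2$. The terms of order $\beta$ in (13) show that it is $f^2$. Hence $f=0$.

Now $c=a$, $c_0=\nu$ and $S=-4\beta^2+4\nu\beta-2p$. Equation (12) integrates to

$$(a-\nu)S=-4(D\nu+\nu^2)\beta+2p\nu .$$

So $c_1=D\nu+\nu^2$, whereas (14) at order $\beta^0$ gives $2c_1=D\nu+\nu^2$. Thus $c_1=0$, and then $c_2=-p\nu/2$. At order $\beta^{-1}$, (14) gives $c_2=0$. Therefore $a=\nu\in\mathcal R$ and $Da=-a^2$. By (10), $\rho=a-\beta=a-\bar\rho$, so $a=2b$.

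Suppose that $b\neq0$. Since $b$ is real and lies in $\mathcal R$, the commutator $[\bar\delta,\delta]$ gives $\xi\,Xb=\omega\,Db=-2\omega b^2$. So $\xi\neq0$, and by (8)

$$\phi=-2b\omega/\xi-\xi\omega/b,\qquad D\xi=0 .$$

Substituting into $D\phi=-b\phi+\omega\xi$ gives $3b^2=\xi^2$. Then $Db=0$, a contradiction. Hence $a=b=0$.

**B] $\zeta\neq0$, $h=0$.** Now $\bar\rho\in\mathcal R$, so $\kappa:=3k+p\in\mathcal R$, and (A19) gives $\delta S=(2\kappa+S)q$. Put $w=\delta\omega$. Applying $\delta$ to $DS=-\Theta S$ and to $D\omega=-2b\omega$ gives

$$Sw=iqJ,\qquad J:=D\kappa+(3b+i\omega)\kappa,\qquad Dw=-3\rho w .$$

If $q\neq0$, it follows that $DJ=-(3\rho+2b)J$. The imaginary part of this equation is $D\kappa=-3b\kappa$, and the real part then gives $\omega^2\kappa=0$.

So $w=0$ in every case. Hence $\delta\rho=\bar\delta\rho=0$, and $\omega\,D\rho=\xi\,X\rho$.

If $\xi=0$, then $D\rho=0$, so $b=0$ and $Dk=0$. The real part of (A20) reduces to $s|\zeta|^2=0$. Thus $a=b=0$.

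Suppose that $\xi\neq0$, and put $v=\omega/\xi$. By (8), $X\rho=v\,D\rho$ is equivalent to

$$\phi=bv,\qquad Db=bs+\xi^2 .$$

In particular $b\neq0$, so $D\rho\neq0$. From $\delta X\rho=qX\rho$ and $\delta D\rho=0$ we get $\delta v=qv$, and so $\delta\xi=-q\xi$. Applying $\delta$ to the equation for $Db$ gives $q\,(b\psi-2\xi^2)=0$. The bracket has imaginary part $-b\omega\neq0$. Hence $q=0$, and $s=0$ by (9).

Equation (A4) now reads $S/2+p=2\omega^2-3(b^2+\xi^2)$, and $D(b^2+\xi^2)=0$. One time derivative gives $S=16\omega^2/3$, and a second gives $b=0$. This is a contradiction.

#### 2.3.2 Summary

Rotating KRS dust with $h=0$ or $\zeta=0$ has neither expansion nor shear. This proves part (c).

### 2.4 Irrotational geodesic perfect fluid

Here $A=\alpha=\omega=0$ and $s\neq0$. The case $\zeta=0$ was settled in section 2.2, so we take $\zeta\neq0$. The following observation will be used twice.

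**Lemma 2.4.** *Let $\partial$ be a possibly complex vector field with $\partial b=\partial s=s$, $\partial p=0$ and $[D,\partial]=ns\,\partial$, where $n$ is constant. Then $n=3/2$ or $n=2$.*

*Proof.* The kernel of $\partial$ is closed under $D$. It contains $p$, $b-s$ and $Ds/s+ns$, and the powers of $s$ are linearly independent over it. Omitting lower powers of $s$, we have $b=s$, $a=2s$ and $Ds=-ns^2$. Equations (A3) and (A4) then give $S=(8n-12)s^2$. The coefficient of $s^3$ in (A8) is $(8n-12)(4-2n)$, and it must vanish. ∎

#### 2.4.1 Tetrad choice and constraint analysis

Transport $m$ parallelly along $u$, and choose $B,C>0$ with $DB=aB$ and $DC=bC$. Then $Z:=Be$ and $W:=Cm$ commute with $u$. Call a function *basic* if it is constant along $u$, and write $*$ for an unspecified basic function. The brackets of $Z,W,\bar W$ are combinations of these fields with basic coefficients.

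Put

$$r=B/C,\qquad U=-Cq,\qquad V=W\ln C .$$

By (8) and (A6), the functions $\zeta_0=B\zeta$, $\phi_0=C\phi$ and $\xi_0=C^2\xi/B$ are basic. Comparing the brackets with (A1), with the rotation connection $\varpi$ of the appendix restored, gives

$$W\ln B=U+*,\qquad Z\ln C=\phi_0r+*,\qquad iC\varpi(m)=V+*,\qquad\varpi(e)=\xi+*/B.\tag{15}$$

Since $Dr=sr\neq0$, we can use $r$ and comoving coordinates $\mathbf x$ as a chart. With $\theta:=r\partial_r=s^{-1}D$ we have

$$Z=Z_{\mathbf x}+(Z\ln r)\,\theta,\qquad W=W_{\mathbf x}+(U-V+*)\,\theta,$$

where $Z_{\mathbf x},W_{\mathbf x}$ act at fixed $r$ and have basic coefficients. From $DV=Ch$ and $DU=-sU-Ch$, the function $Q:=U+V$ satisfies

$$U=-\theta Q,\qquad V=Q+\theta Q .$$

By (15), $C^2$ times (A14) is

$$r^{-1}\big[*+\zeta_0(2\bar V-\bar U)\big]=*-\phi_0V-ir\big[*+\xi_0(3U-2V)\big].$$

This is a *linear* differential equation along each flow line:

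$$(\phi_0-5i\xi_0r)\,\theta Q+\frac{3\zeta_0}{r}\,\theta\bar Q+(\phi_0-2i\xi_0r)\,Q+\frac{2\zeta_0}{r}\,\bar Q=\frac{*}{r}+*+*\,r.\tag{16}$$

The last term is absent if $\xi=0$. Similarly, $C^2$ times (A13), and the bracket $[Z,W]$ applied to $\ln C$, give

$$WU-2UV+U^2+*\,U=2\zeta_0r^{-2}\,Z\ln r+*\,r^{-2}+*\,r^{-1}+*,\tag{17}$$

$$ZV=\phi_0r\,(U-V)+*\,V+*\,\bar V+*\,r+*.\tag{18}$$

We show first that $q=h=0$.

**A] $\phi=\xi=0$.** Equation (16) says that $2V-U$ is basic, so $3h=sq$. If $q\neq0$, then $\partial=3q^{-1}\delta$ satisfies the hypotheses of Lemma 2.4 with $n=2/3$, by (A12) and (8). This is impossible, so $q=h=0$.

**B] $\phi$ and $\xi$ not both zero.** Equation (16) and its conjugate form a system $M_1\theta Y+M_0Y=G$ for $Y=(Q,\bar Q)$, with coefficients rational in $r$. We continue $Y$ analytically to complex $r$, treating $\bar Q$ as an independent component. Eliminating $Z\ln r$ between (17) and (18) gives an identity which is analytic in $r$, and which therefore holds on every branch.

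The singular points other than $0$ and $\infty$ are the zeros $r_0$ of

$$\Delta:=\det M_1=\phi_0^2+25\xi_0^2r^2-9|\zeta_0|^2r^{-2}.$$

They are simple, and $r_0^2$ is real.

*Step 1: every branch of $Y$ is holomorphic at $r_0$.* Adjoin the constant $1$ to $Y$ to make the system homogeneous. The residue matrix $R$ at $r_0$ has its image in the line $\ker M_1(r_0)$. Its trace is

$$\lambda=-\frac{\operatorname{tr}(\operatorname{adj}M_1\cdot M_0)}{\theta\Delta}\bigg|_{r_0}=\frac{15\xi_0^2r_0^4-3|\zeta_0|^2}{25\xi_0^2r_0^4+9|\zeta_0|^2}\in\Big[-\frac13,\frac35\Big).$$

No two eigenvalues of $R$ differ by a non-zero integer. There is therefore a fundamental matrix $P(r)(r-r_0)^R$, with $P$ holomorphic and $P(r_0)=1$ [15, ch. 4]. It depends smoothly on $\mathbf x$. Since $R^2=\lambda R$,

$$(r-r_0)^R=1+R\,\frac{(r-r_0)^\lambda-1}{\lambda},$$

where the fraction means $\ln(r-r_0)$ if $\lambda=0$.

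A non-zero vector in $\ker M_1(r_0)$ has non-zero first component, because $\zeta_0\neq0$. So on a branch which is not holomorphic at $r_0$,

$$\theta Q\asymp(r-r_0)^{\lambda-1},\qquad\theta^2Q\asymp(r-r_0)^{\lambda-2}$$

as $r\to r_0$ along a ray. Here $\asymp$ means that the ratio has a finite non-zero limit. The components of $Y$ and $\theta Y$, and their first $\mathbf x$-derivatives, are $O(|r-r_0|^{\lambda-2-\epsilon})$ for every $\epsilon>0$.

As $\lambda<1$, the left side of (17) is dominated by

$$(U-V)\,\theta U\sim2\,\theta Q\,\theta^2Q\asymp(r-r_0)^{2\lambda-3}.$$

Hence $Z\ln r\asymp(r-r_0)^{2\lambda-3}$. Equation (18) then contains the term $(Z\ln r)\,\theta V\asymp(r-r_0)^{3\lambda-5}$, while all its other terms are $O(|r-r_0|^{\lambda-2-\epsilon})$. This is impossible, because $3\lambda-5<\lambda-2$.

*Step 2: $Y$ is independent of $r$.* By Step 1, $Y$ is holomorphic on the universal cover of $\mathbb C\setminus\{0\}$. Near $r=0$ the system has the form

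$$\theta Y=-\tfrac23Y+O(r)\,Y+\text{holomorphic}.$$

So $Y=Y_1+r^{-2/3}Y_2$ with $Y_1,Y_2$ holomorphic at $0$, where $r^{-2/3}Y_2$ solves the homogeneous system. Both summands are linear combinations of two branches of $Y$. Hence $Y_1$ and $Y_2$ are entire.

Near infinity the system has the form

$$\theta Y=-\ell\,Y+O(1/r)\,Y+O(1),$$

with $\ell=2/5$ if $\xi\neq0$ and $\ell=1$ if $\xi=0$. Every homogeneous solution is $r^{-\ell}$ times a single-valued function there. Since $\ell-2/3$ is not an integer, $Y_2=0$. Since $\ell>0$, the solution $Y_1$ is bounded. By Liouville's theorem it is constant.

Thus $U=-\theta Q=0$, so $q=0$, and $h=0$ by (8).

**The remaining equations.** In both cases (9) now gives $\xi=0$ and $Xa=2Xb=2\phi s$. If $\phi\neq0$, then $\partial=\phi^{-1}X$ satisfies the hypotheses of Lemma 2.4 with $n=-1$. Hence $\phi=0$.

It follows that $a$, $b$ and $p$ are spatially constant, and so are $k$ and $S$ by (A3) and (A4). By (A15), $|\zeta|$ is spatially constant too. Equations (A13) and (A14) give $X\zeta=\bar\delta\zeta=0$, and then $\delta|\zeta|^2=0$ gives $\delta\zeta=0$.

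Rotate $m$ so that $\zeta>0$. These equations and (A6) then give $\varpi=0$, so

$$[u,e]=-ae,\qquad[u,m]=-bm,\qquad[e,m]=-\zeta\bar m,\qquad[\bar m,m]=0 .$$

This is the tetrad of the metric (2), with $B=1/\zeta$. The differential equation in (2) is the isotropy of the pressure.

#### 2.4.2 Summary

Irrotational geodesic KRS fluids with symmetric **E** are LRS, Szekeres–Szafron, or given by (2). This completes the proof of part (a), and of Theorem 2.2. ∎

## 3 Conclusion

The classification of [1] holds with either of its two Weyl hypotheses removed, subject to the exceptions stated in Theorem 2.2. Dropping the equation of state and allowing pressure add only the Szafron and conformally flat models. Dropping the symmetry of **H** adds, outside rotating dust, only the family (2).

For irrotational flow, the Bianchi identities equate div **H** to the dual of the commutator $[\boldsymbol\sigma,\mathbf E]$, up to sign [16, 9]. If the flow is also geodesic, with degenerate non-zero shear, it is KRS, and this commutator vanishes exactly when $\varepsilon=0$. Section 2.4 therefore gives the following result, in which neither div **E** nor the density gradient is restricted.

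**Corollary 3.1.** *An irrotational geodesic perfect fluid with degenerate non-zero shear and* div **H** = 0 *is, locally on an open dense set, LRS, Szekeres–Szafron, or given by (2). In particular, if it is not spatially homogeneous, then* **H** = 0.

For the last statement, note that $h=\zeta=0$ outside the family (2), so **H** is proportional to $\xi s$. If $\xi\neq0$, the model is LRS by section 2.2, and $[\bar\delta,\delta]$ shows that all its invariants are spatially constant.

The two Weyl hypotheses cannot both be dropped. Consider

$$ds^2=-N^2dt^2+B^2dz^2+C^2(e^{2z}dx^2+e^{-2z}dy^2),$$

$$N=t^{-5/32}e^{-3z/4},\qquad B=t^{11/32}e^{13z/4},\qquad C=t^{1/4}e^{2z}.$$

This is an expanding KRS solution with $\mu=p=15/(8tN)^2$, of the stiff-fluid kind studied in [17]. It has $\zeta=1/B$, $A=-3\zeta/4$ and $s=3/(32tN)$. By (5), neither Weyl field is symmetric.

One case of the problem proposed in [1] remains open. We have not decided whether rotating KRS dust can expand when both $h$ and $\zeta$ are non-zero.

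## Appendix A Evolution and constraint equations

### A.1 Rotational tetrad freedom

We use spin weights in the manner of Geroch, Held and Penrose [18]. A quantity has weight $j$ if it acquires the factor $e^{ij\varphi}$ under $m\to e^{i\varphi}m$. Thus $\alpha,q,h,\varepsilon$ have weight 1, and $\zeta$ has weight 2.

Define the real one-form $\varpi$ by $\bar m\cdot\nabla m=2i\varpi$. On weight $j$ we set

$$D=u-ij\varpi(u),\qquad X=e-ij\varpi(e),\qquad\delta=m-ij\varpi(m),\qquad\bar\delta=\bar m-ij\varpi(\bar m).$$

The exterior derivative $d$ is made covariant in the same way.

### A.2 Commutators

On scalars, (3) and (4) give

$$\begin{aligned}[D,X]&=AD-aX+\tfrac12(\bar\alpha\delta+\alpha\bar\delta),&[D,\delta]&=-\alpha X-\rho\delta,\\ [X,\delta]&=-qX-\chi\delta-\zeta\bar\delta,&[\bar\delta,\delta]&=-4i\omega D+4i\xi X.\end{aligned}\tag{A1}$$

### A.3 Curvature

Put $\Gamma_0=e\cdot\nabla u$, $\Gamma_1=m\cdot\nabla u$ and $\Gamma_2=m\cdot\nabla e$. Their values on $(u,e,m,\bar m)$ are

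$$\Gamma_0=(A,a,0,0),\qquad\Gamma_1=(0,0,0,2\bar\rho),\qquad\Gamma_2=(\alpha,q,2\zeta,2\bar\chi).$$

The curvature two-forms $\Omega_0=e\cdot Ru$, $\Omega_1=m\cdot Ru$ and $\Omega_2=m\cdot Re$ satisfy

$$\Omega_0=d\Gamma_0-\operatorname{Re}(\Gamma_2\wedge\bar\Gamma_1),\qquad\Omega_1=d\Gamma_1+\Gamma_2\wedge\Gamma_0,\qquad\Omega_2=d\Gamma_2+\Gamma_1\wedge\Gamma_0.\tag{A2}$$

Let $\Omega_N=\frac12\bar m\cdot Rm$. The entries $\Omega_1(u,m)$ and $\Omega_1(e,m)$ of the following table are computed from (A2). The algebraic symmetries of the curvature and the EFE give the rest. The table defines $k,\mathcal H$ (real) and $\varepsilon,h$.

| | $\Omega_0$ | $\Omega_1$ | $\Omega_2$ | $\Omega_N$ |
|---|---|---|---|---|
| $(u,e)$ | $-2k-\frac12S-p$ | $\varepsilon$ | $h$ | $-2i\mathcal H$ |
| $(u,m)$ | $\varepsilon$ | $-2A\zeta$ | $-2\bar\psi\zeta$ | $h$ |
| $(u,\bar m)$ | $\bar\varepsilon$ | $2k$ | $2i\mathcal H$ | $-\bar h$ |
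| $(e,m)$ | $h$ | $-2\bar\psi\zeta$ | $-2A\zeta$ | $\varepsilon$ |
| $(e,\bar m)$ | $\bar h$ | $-2i\mathcal H$ | $-2k-S$ | $-\bar\varepsilon$ |
| $(\bar m,m)$ | $4i\mathcal H$ | $-2h$ | $-2\varepsilon$ | $4k+2p$ |

With $\mathcal E:=3k+\frac12S+p$ we have

$$\mathbf E(e,e)=\tfrac23\mathcal E,\qquad\mathbf E(e,m)=-\varepsilon,\qquad\mathbf E(m,m)=2A\zeta .$$

The corresponding components of **H** are non-zero constant multiples of $\mathcal H$, $h$ and $\bar\psi\zeta$. This proves (5).

### A.4 Evolution equations

Inserting the table into (A2), and adding energy conservation, gives

$$D\rho=-\rho^2+\chi A+k,\tag{A3}$$

$$Da=-a^2+XA+A^2-2k-\tfrac12S-p,\tag{A4}$$

$$D\bar\chi=\bar\rho(A-\bar\chi)+i\mathcal H+\tfrac12(\bar\delta\alpha-\bar\alpha q),\tag{A5}$$

$$D\zeta=-(a+2i\omega)\zeta+\tfrac12(\delta\alpha-\alpha q),\tag{A6}$$

$$Dq=-aq+h+(X+A+\bar\chi)\alpha+\zeta\bar\alpha,\tag{A7}$$

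$$DS=Dp-\Theta S.\tag{A8}$$

### A.5 Constraint equations

Momentum conservation and the remaining components of (A2) are

$$\delta p=0,\qquad Xp=-SA,\tag{A9}$$

$$\varepsilon=\alpha\bar\psi-qA,\qquad\mathcal H=\omega(A-\phi)-\xi s,\tag{A10}$$

$$X\rho=\chi\psi+i\mathcal H,\tag{A11}$$

$$\delta\bar\rho=h,\qquad\delta a=q\psi-h,\qquad\delta A=\alpha\psi-\varepsilon,\tag{A12}$$

$$\delta q=q^2+2X\zeta+(4\phi+2A)\zeta,\tag{A13}$$

$$\bar\delta\zeta=\delta\bar\chi+2i\xi q-2i\omega\alpha-\varepsilon,\tag{A14}$$

$$\bar\delta q=|q|^2+2X\bar\chi+2\bar\chi^2+2|\zeta|^2-2a\bar\rho+2k+S.\tag{A15}$$

### A.6 Bianchi identities

We need components of

$$d\Omega_1=-\Omega_N\wedge\Gamma_1+\Omega_2\wedge\Gamma_0-\Gamma_2\wedge\Omega_0,\qquad d\Omega_2=-\Omega_N\wedge\Gamma_2+\Omega_1\wedge\Gamma_0-\Gamma_1\wedge\Omega_0 .$$

If $\zeta=0$, their values on $(u,e,m)$ give

$$\delta\varepsilon=2q\varepsilon-2\alpha h,\qquad\delta h=2qh-2\alpha\varepsilon.\tag{A16}$$

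If $\zeta=h=\varepsilon=0$, their values on $(u,\bar m,m)$ and $(e,\bar m,m)$ give

$$\delta k=-3i\mathcal H\alpha,\qquad\delta\mathcal H=3q\mathcal H,\qquad\mathcal E\alpha=-3i\mathcal Hq,\qquad\delta S=2\mathcal Eq+6i\mathcal H\alpha.\tag{A17}$$

If $A=\alpha=0$, the second identity on $(u,e,m)$, $(e,\bar m,m)$ and $(u,e,\bar m)$ gives, with the help of (A8),

$$\delta h=2qh-2X(\bar\psi\zeta)-2\chi\bar\psi\zeta+6i\mathcal H\zeta,\tag{A18}$$

$$\delta(2k+S)=2\mathcal Eq+2(s+3i\omega)h,\tag{A19}$$

$$\bar\delta h+q\bar h-\bar qh=2i(X+3\bar\chi)\mathcal H-2\bar\psi|\zeta|^2+2Dk+Dp+2\bar\rho(3k+p)-2i\omega S.\tag{A20}$$
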